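\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\DD}{\mathbb D}
\newcommand{\D}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

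\title[Weyl law for magnetic resonances]{Weyl law for characteristic values and magnetic resonances at high energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the large characteristic values $k$ of $I-ge^{-ikL}A(k,g)$, where $A$ is holomorphic, of trace class and of infinite rank. Assuming that $A$ is coercive along a single ray, we prove that they obey a Weyl law in the whole upper half-plane, for all coupling constants $g$ outside a set of Hausdorff dimension zero.

Our application is to the 3D Schr\"odinger operator $H_0+gV$ with constant magnetic field. Its resonances lie on a Riemann surface whose sheets are labelled by the finite sets $\Lambda$ of Landau levels. Let $V$ be bounded, with compact support of length $L$ along the field, and of definite sign near each of the two ends of this support. For $g$ as above, the number of resonances of modulus at most $E$ on the sheet $\Lambda$, outside a fixed neighborhood of $[0,+\infty[$, is equivalent to $|\Lambda|L^2E/\ln E$, and their square roots are uniformly distributed. No regularity or symmetry of $V$ is needed. If $|\Lambda|=1$, the order $E/\ln E$ is attained for every $g\neq0$.
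\end{abstract}

\maketitle

\section{Introduction}

The resonances of a Schr\"odinger operator can often be identified with the \emph{characteristic values} of a function $I-K$, that is, with the points where this function is not invertible. Here $K$ is holomorphic and takes compact values. There are then two counting problems, one at the singular points of $K$ and one at infinity. The first was studied by Bony, Bruneau and Raikov \cite{BBR14} for $K(z)=A(z)/z$, with $A(0)$ selfadjoint and of infinite rank. The present article is devoted to the second, for functions of the form
\begin{equation}\label{e:form}
I-K(k,g)=I-g\,e^{-ikL}A(k,g),\qquad \im k>0,
\end{equation}
where $L>0$ and $g$ is a coupling constant. Formally, this is $I-A/z$ with $z=e^{ikL}/g$. However, $A$ is not a function of $z$, and it need not be close to any selfadjoint or normal operator when $\re k$ is large. We show that a lower bound for $A$ on one ray nevertheless determines the distribution of the characteristic values in the whole half-plane, for almost every $g$.

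Our motivation is the shifted Schr\"odinger operator with constant magnetic field of strength $b>0$,
\begin{equation}\label{e:H0}
H_0=H_\perp+D_3^2,\qquad H_\perp=\Big(D_1+\frac b2x_2\Big)^2+\Big(D_2-\frac b2x_1\Big)^2-b,\qquad D_j=-i\partial_{x_j}.
\end{equation}
In $L^2(\R^2)$, the operator $H_\perp$ has the infinitely degenerate eigenvalues $2bq$, $q\in\N=\{0,1,\dots\}$, called Landau levels. If $V$ is bounded and compactly supported, the resolvent of $H_0+V$ extends meromorphically to the Riemann surface of the functions $\sqrt{z-2bq}$, and its poles are the resonances \cite{BBR07}. A sheet of this surface is a copy of $\C\setminus[0,+\infty[$, labelled by the finite set $\Lambda$ of those $q$ for which $\im\sqrt{z-2bq}<0$.

The known counting results for these resonances are local. Upper and lower bounds near a fixed Landau level were obtained in \cite{BBR07}. The asymptotics there was found in \cite{BBR14}, for $V$ of definite sign and a generic coupling constant. It was extended to Pauli and Dirac operators in \cite{Sa13} and to obstacles in \cite{BS16}. As far as we know, no upper or lower bound has been published for the number of magnetic resonances in large domains.

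Without magnetic field, this high-energy count is a central problem of the theory. On the line, the number of resonances with $|z|\leq E$ is equivalent to $2L\sqrt E/\pi$, where $L$ is the length of the convex hull of the support of $V$ (see \cite{Zw87}, \cite{Fr97}). On a cylinder, Christiansen \cite{Ch04} proved that each sheet carries $c\sqrt E+o(\sqrt E)$ resonances away from the spectrum. Here $c\leq2Lm/\pi$, where $m$ is the number of transversal modes associated with the sheet, and equality holds under suitable conditions on $V$. For the operator \eqref{e:H0}, this number $m$ is infinite. In odd dimension $d\geq3$, the sharp upper bound is $\cO(E^{d/2})$ \cite{Zw89b}. Asymptotics hold for radial potentials with a jump (\cite{Zw89a}, \cite{St06}), and for generic members of a holomorphic family containing such a potential (\cite{DV14}, \cite{DN20}; see also \cite{Ch05}, \cite{CH05}, \cite{Cu26}). For randomly perturbed potentials we refer to \cite{Sj14}.

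Let $V\neq0$ be bounded and compactly supported, and let $L$ be the width of the thinnest slab $\{a\leq x_3\leq a+L\}$ outside which $V$ vanishes almost everywhere. Suppose that $V$ has a definite sign near each face of this slab, for instance that $V\geq0$. Denote by $N_\Lambda(E;V)$ the number of resonances $z$ on the sheet $\Lambda$ such that $|z|\leq E$ and $\dist(z,[0,+\infty[)\geq\|V\|_\infty+1$. The last condition removes the infinite clusters at the Landau levels. Our main result, Theorem \ref{t:mag}, states that
\begin{equation}\label{e:main}
N_\Lambda(E;gV)=|\Lambda|\,L^2\,\frac{E}{\ln E}\,(1+o(1)),\qquad E\to+\infty,
\end{equation}
on every non-physical sheet, for all $g\in\C$ outside a set of Hausdorff dimension zero. In particular, this holds for almost every real $g$. Moreover, the square roots of the resonances are asymptotically uniformly distributed in the half-plane. The main term depends neither on $b$ nor on the size or transversal shape of $V$. In contrast with the generic results quoted above, the profile $V$ is fixed and merely measurable, and the law is not known in advance for any member of the family $gV$.

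We also prove an upper bound of order $E/\ln E$ without any sign condition, and we treat potentials with Gaussian-type decay across the field. On the sheets $\Lambda=\{q\}$ we obtain a lower bound of order $E/\ln E$ for \emph{every} $g\neq0$. On these sheets, \eqref{e:main} itself holds for every $g\ne0$ if $V$ is axisymmetric or has flat ends. We do not know whether the exceptional set reduces to $\{0\}$ in general.

Formula \eqref{e:main} has a simple heuristic explanation. The Toeplitz operators which govern the clusters at the Landau levels have eigenvalues $\mu_j$ with $|\ln\mu_j|\sim j\ln j$. If each of them acted as a separate one-dimensional potential, it would produce a row of points $k=\sqrt z$ with spacing $\pi/L$ at height about $|\ln\mu_j|/L$. The difficulty is that about $\sqrt E/\ln E$ of these channels are coupled in a strongly non-normal way, so that the determinant could be much smaller than this picture suggests. We estimate it from below on one ray by an accretivity argument. We then propagate the estimate along the complex curves $ge^{-ikL}=\mathrm{const}$. On these curves the natural upper bound is constant, so the maximum principle applies. The use of plurisubharmonic functions of a parameter to count resonances is due to Christiansen \cite{Ch05} and was developed by Dinh and Vu \cite{DV14}. The rescaling of subharmonic functions used below is classical (see \cite{Az09}).

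The plan is the following. Section \ref{s:prel} collects some facts on determinants and subharmonic functions. The abstract results are stated in Section \ref{s:abs} and proved in Sections \ref{s:p1} and \ref{s:p2}. Section \ref{s:mag} contains the application to magnetic resonances. In Section \ref{s:nec} we show by examples that the assumptions on the sign and on the transversal decay cannot simply be dropped.

\section{Characteristic values and subharmonic functions}\label{s:prel}

Let $\cH$ be a separable Hilbert space. We denote by $\cS_1$ the trace class and by $\|\cdot\|_1$ its norm. Let $K$ be a holomorphic function with compact values on a domain of $\C$, such that $I-K$ is invertible at some point. The characteristic values of $I-K$ are then isolated, and we always count them with their multiplicity in the sense of \cite{GS71}. This multiplicity is additive under products and is at least $\dim\ker(I-K)$. If $K$ is holomorphic with values in $\cS_1$, it is the order of the zero of $\det(I-K)$ (see \cite[Section 2]{BBR14}).

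\begin{lemma}\label{l:det}
$i)$ If $0\leq Q\in\cS_1$ and $B$ is bounded, then
\[
|\det(I-Q^{1/2}BQ^{1/2})-1|\leq\det(I+\|B\|Q)-1 .
\]

$ii)$ If $K\in\cS_1$ and $\|(I+K)^{-1}\|\leq M$ with $M\geq e$, then $\ln|\det(I+K)|\geq-2\|K\|_1\ln M$.
\end{lemma}

\begin{proof}
For $i)$, expand the determinant in exterior powers and use $\|\wedge^m(Q^{1/2}BQ^{1/2})\|_1\leq\|B\|^m\tr\wedge^mQ$. For $ii)$, recall that $\det(I+K)=\prod(1+\lambda_j)$ and $\sum|\lambda_j|\leq\|K\|_1$, where the $\lambda_j$ are the eigenvalues of $K$ (see \cite{Si05}). If $|\lambda_j|\leq1/2$, then $\ln|1+\lambda_j|\geq-2|\lambda_j|$. Otherwise, $\ln|1+\lambda_j|\geq-\ln M\geq-2|\lambda_j|\ln M$.
\end{proof}

\begin{proposition}[{\cite[Theorem 4.1.9]{Ho90}}]\label{p:ho}
Let $(v_j)$ be a sequence of subharmonic functions in a connected open set $X\subset\R^d$, locally uniformly bounded from above. Then either $v_j\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}(X)$ to a subharmonic function. If $v_j\to v$ in $L^1_{\rm loc}(X)$ with $v$ subharmonic, then
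\begin{equation}\label{e:hartogs}
\limsup_{j\to\infty}\,\sup_Yv_j\leq\sup_Yv\qquad\text{for every compact }Y\subset X.
\end{equation}
\end{proposition}

By upper semicontinuity, \eqref{e:hartogs} implies $\limsup v_j(x_j)\leq v(x)$ whenever $x_j\to x$. A diagonal argument allows the $v_j$ to be defined only on sets which exhaust $X$. Recall also that a limit of plurisubharmonic functions is plurisubharmonic.

\begin{corollary}\label{c:max}
Let $v_j$ be subharmonic and $h$ harmonic in $X$. Assume that $v_j\leq h+o(1)$ locally uniformly, and that $v_j(x_0)\to h(x_0)$ for one point $x_0$. Then $v_j\to h$ in $L^1_{\rm loc}(X)$.
\end{corollary}

\begin{proof}
The sequence is relatively compact in $L^1_{\rm loc}$, and each limit $v$ satisfies $v\leq h$ and $v(x_0)=h(x_0)$. The maximum principle gives $v=h$.
\end{proof}

\section{Weyl asymptotics: abstract results}\label{s:abs}

We fix $L>0$, $y_0\geq1$ and an operator $0\leq Q\in\cS_1$. Let $n(s)$ be the number of eigenvalues of $Q$ in $[e^{-s},+\infty[$. We assume that, for some $\gamma>0$,
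\begin{equation}\label{e:rv}
\lim_{s\to+\infty}n(\lambda s)/n(s)=\lambda^\gamma,\qquad\lambda>0 .
\end{equation}
Set $\C_+=\{\im\zeta>0\}$, $\DD=\{|\zeta|\leq1\}$ and
\[
\D=\{(k,g)\in\C^2;\ \im k>\max(y_0,|g|)\}.
\]

\begin{definition}
A holomorphic function $K:\D\to\cS_1$ is admissible if
\[
K(k,g)=e^{-ikL}Q^{1/2}B(k,g)Q^{1/2}\quad\text{with}\quad\|B(k,g)\|\leq C(1+|g|)/|k| .
\]
\end{definition}

For such a function we put $F=\det(I-K)$. We denote by $\cN_g(\Omega)$ the number of characteristic values of $I-K(\cdot,g)$ in $\Omega\cap\{\im k\geq y_0+|g|+1\}$. We compare $\cN_g(r\Omega)$ with the Weyl term
\[
\cW_r(\Omega)=\frac{Lr\,n(Lr)}{2\pi}\int_{\Omega\cap\C_+}\gamma(\im\zeta)^{\gamma-1}\,d^2\zeta ,
\]
where $d^2\zeta$ is the Lebesgue measure. To this end, we introduce
\[
\Phi(s)=\ln\det(I+e^sQ),\qquad u_r(\zeta,g)=\frac{\ln|F(r\zeta,g)|}{\Phi(Lr)},\qquad u_\infty(\zeta)=\max(\im\zeta,0)^{\gamma+1}.
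\]
We say that $g\in\C$ is \emph{regular} if $u_r(\cdot,g)\to u_\infty$ in $L^1_{\rm loc}(\C_+)$ as $r\to+\infty$.

\begin{theorem}\label{t:adm}
Let $K$ be admissible.

$i)$ For every $g$, we have $\limsup_{r\to+\infty}\cN_g(r\DD)/\cW_r(\DD)\leq e$.

$ii)$ If $g$ is regular, then for every bounded set $\Omega\subset\C$ whose boundary has zero area,
\begin{equation}\label{e:weyl}
\cN_g(r\Omega)=\cW_r(\Omega)+o(r\,n(r)),\qquad r\to+\infty .
\end{equation}

$iii)$ If one value of $g$ is regular, then the non-regular values form a set of Hausdorff dimension zero.
\end{theorem}

The main problem is to find regular values. For the rest of this section, $K$ has the form \eqref{e:form}, where $A:\D\to\cS_1$ is holomorphic and
\begin{equation}\label{e:A}
A(k,g)=Q^{1/2}B(k,g)Q^{1/2}\quad\text{with}\quad\|B(k,g)\|\leq C/|k| .
\end{equation}
In particular $K$ is admissible. For $\zeta\in\C_+$, we consider the ray $\zeta\R_+$, with $\R_+=]0,+\infty[$, and the half-strip $\Sigma_\zeta=\zeta\R_++[-\pi/L,\pi/L]$.

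\begin{definition}\label{d:coer}
The function $A$ is coercive on $\Sigma\subset\C_+$ if there exist a number $\omega$ with $|\omega|=1$ and an operator $S=S^*=S^{-1}$ commuting with $Q$, with the following property. For every $\eps>0$,
\begin{equation}\label{e:coer}
\re\big(\omega SA(k,g)\big)\geq e^{-\eps|k|}Q-e^{-|k|/\eps}I
\end{equation}
for all $(k,g)\in\D$ with $k\in\Sigma$ and $|k|$ large enough.
\end{definition}

This condition plays the role of the selfadjointness of $A(0)$ in \cite{BBR14}. The model is $A=A_0/k$ with $A_0$ selfadjoint, $Q=|A_0|$ and $S$ the sign of $A_0$.

\begin{theorem}\label{t:ray}
Assume that $A$ is coercive on one ray $\zeta\R_+$, $\zeta\in\C_+$. Then every $g\in\C$ outside a set of Hausdorff dimension zero is regular, and hence satisfies \eqref{e:weyl}.
\end{theorem}

Under stronger assumptions, we can treat all non-zero coupling constants.

\begin{theorem}\label{t:all}
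Let $g\neq0$.

$i)$ If $A$ is coercive on $\Sigma_i$, then $\liminf_{r\to+\infty}\cN_g(r\DD)/\cW_r(\DD)\geq c_\gamma$, where $c_\gamma>0$ depends only on $\gamma$.

$ii)$ If $A$ is coercive on $\Sigma_\zeta$ for each $\zeta\in\C_+$, then $g$ is regular.

$iii)$ Assume that $A$ is coercive on one ray, and that $\cH=\bigoplus_m\cH_m$, where the $\cH_m$ have the same finite dimension, reduce all the $A(k,g)$, and $Q=e^{-s_m}I$ on $\cH_m$. Then $g$ is regular.
\end{theorem}

\section{Proof of Theorem \ref{t:adm}}\label{s:p1}

In this section $K$ is admissible. The letter $C$ denotes various positive constants.

\subsection{Upper bound for the determinant}

The function $\Phi$ is increasing and convex, tends to $0$ at $-\infty$, and satisfies $\Phi(s)=\int_\R n(t)(1+e^{t-s})^{-1}dt$. By the theorems of Potter and Karamata on regularly varying functions \cite[Section 1.5]{BGT87}, \eqref{e:rv} gives
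\begin{equation}\label{e:Phi}
\Phi(s)=\int_0^sn(t)\,dt+\cO(n(s))=\frac{s\,n(s)}{\gamma+1}(1+o(1)),\qquad s\to+\infty.
\end{equation}
Thus $\Phi(s)/s\to+\infty$, and $\Phi(\lambda s)/\Phi(s)\to\lambda^{\gamma+1}$ locally uniformly in $\lambda\geq0$. By convexity, we have for each fixed $\lambda>0$
\begin{equation}\label{e:Phi'}
\Phi'(\lambda s)\leq\Phi((\lambda+1)s)/s=\cO(\Phi(s)/s).
\end{equation}
Lemma \ref{l:det} $i)$ has two consequences. First, for fixed $g$, $F(k,g)\to1$ as $|k|\to\infty$ with $\im k$ bounded. Second, $\ln|F(k,g)|\leq\Phi(L\im k+C)$ on $\D$, so that
\begin{equation}\label{e:up}
u_r(\zeta,g)\leq u_\infty(\zeta)+o(1),\qquad r\to+\infty,
\end{equation}
uniformly for $\zeta$ bounded and $(r\zeta,g)\in\D$.

\subsection{Reduction to subharmonic functions in the plane}

Let $\mathcal U$ be the set of subharmonic functions $u\leq u_\infty$ on $\C$ which vanish for $\im\zeta<0$. By upper semicontinuity, $u(0)=0$ for $u\in\mathcal U$.

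\begin{lemma}\label{l:lim}
Fix $g$. Every sequence $r_j\to+\infty$ has a subsequence along which, for some $u\in\mathcal U$, we have $u_r(\cdot,g)\to u$ in $L^1_{\rm loc}(\C_+)$ and the measures $2\pi\cN_g(r\,\cdot)/\Phi(Lr)$ converge vaguely on $\C$ to $\Delta u$.
\end{lemma}

\begin{proof}
Put $y_1=y_0+|g|+1$. Since $F(\cdot,g)\to1$ in horizontal strips, it has finitely many zeros with $y_1-\frac12\leq\im k\leq y_1$. Choose a closed substrip without zeros. There $\ln|F|$ is harmonic and bounded, and its gradient is bounded by Cauchy's estimates. Let $\chi(\im k)$ be a smooth function with values in $[0,1]$, equal to $0$ below this substrip and to $1$ above it. Let $\theta$ be smooth and convex, vanishing on $]-\infty,0]$, with $\theta''$ compactly supported. If $\theta''$ is large enough on the substrip, then
\[
v(k)=\chi(\im k)\ln|F(k,g)|+\theta(\im k)
\]
is subharmonic on $\C$ and vanishes for $\im k\leq0$. Up to finitely many point masses, $\Delta v-2\pi\cN_g$ is a bounded function supported in a horizontal strip. Its total variation on $r\DD$ is therefore $\cO(r)=o(\Phi(Lr))$. Likewise, $\theta(\im k)=\cO(r)$ on $r\DD$. It remains to apply Proposition \ref{p:ho} and \eqref{e:up} to the functions $v(r\zeta)/\Phi(Lr)$.
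\end{proof}

The measure $\Delta u_\infty$ has density $\gamma(\gamma+1)(\im\zeta)^{\gamma-1}$ on $\C_+$ and no mass elsewhere. Hence, by \eqref{e:Phi},
\begin{equation}\label{e:W}
2\pi\,\cW_r/\Phi(Lr)=(1+o(1))\,\Delta u_\infty .
\end{equation}
If $g$ is regular, the only possible limit in Lemma \ref{l:lim} is $u_\infty$, and Theorem \ref{t:adm} $ii)$ follows. For any $u\in\mathcal U$ and $\rho>1$, Jensen's formula gives
\[
\Delta u(\DD)\ln\rho\leq\int_0^{2\pi}u(\rho e^{it})\,dt\leq\int_0^{2\pi}u_\infty(\rho e^{it})\,dt=\Delta u_\infty(\DD)\,\frac{\rho^{\gamma+1}}{\gamma+1}.
\]
With $\rho^{\gamma+1}=e$, we get $\Delta u(\DD)\leq e\,\Delta u_\infty(\DD)$. Since $\DD$ is compact, this proves Theorem \ref{t:adm} $i)$.

\subsection{The exceptional set}

For a compact rectangle $Y\subset\C_+$, set
\[
\Psi_r(g)=\int_Y\big(u_r(\zeta,g)-u_\infty(\zeta)\big)\,d^2\zeta .
\]
Theorem \ref{t:adm} $iii)$ is a special case of the following result.

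\begin{proposition}\label{p:exc}
Assume that, for some $a_0>0$ and for every $Y$,
\begin{equation}\label{e:hyp}
\liminf_{r\to+\infty}\,\sup_{|g|\leq a_0}\Psi_r(g)\geq0 .
\end{equation}
Then the non-regular values of $g$ form a set of Hausdorff dimension zero.
\end{proposition}

\begin{proof}
If $\Psi_{2^j}(g)\to0$, then $u_{2^j}(\cdot,g)\to u_\infty$ in $L^1(Y)$ by \eqref{e:up}. If this holds for a sequence of rectangles exhausting $\C_+$, then $g$ is regular. Indeed, for $r=\lambda2^j$ with $1\leq\lambda\leq2$, we have $u_r(\zeta,g)=(\lambda^{-\gamma-1}+o(1))u_{2^j}(\lambda\zeta,g)$. Countable unions of sets of dimension zero have dimension zero. It is thus enough to fix $Y$ and $a\geq a_0+1$, and to show that $\Psi_{2^j}\to0$ on $a\DD$ outside a set of dimension zero.

The function $\Psi_{2^j}$ is subharmonic in the disc $|g|<R_j$, where $R_j=2^j\min_Y\im\zeta$. By \eqref{e:up} and \eqref{e:hyp}, there are $\eps_j\to0$ and $g_j\in a\DD$ such that $v_j=\eps_j-\Psi_{2^j}\geq0$ in this disc and $v_j(g_j)\leq2\eps_j$. The Riesz decomposition gives
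\[
v_j(g)=h_j(g)+\int G_j(g,t)\,d\mu_j(t),\qquad G_j(g,t)=\ln\frac{|R_j^2-g\bar t|}{R_j|g-t|}.
\]
Here $\mu_j$ is the part of the Riesz measure carried by $2a\DD$, and $h_j\geq0$ is harmonic for $|g|<2a$. For $g\in a\DD$, $t\in2a\DD$ and $j$ large,
\[
\tfrac12\ln R_j\leq G_j(g,t)\leq\ln R_j+\ln\frac{3a}{|g-t|}.
\]
Evaluating $v_j$ at $g_j$, we see that the mass $m_j$ of $\mu_j$ satisfies $m_j\ln R_j\leq4\eps_j$, and that $h_j\leq18\eps_j$ on $a\DD$ by Harnack's inequality. Therefore, on $a\DD$,
\[
0\leq v_j\leq22\eps_j+\frac{4\eps_j}{\ln R_j}P_j,\qquad P_j(g)=\frac1{m_j}\int\ln\frac{3a}{|g-t|}\,d\mu_j(t),
\]
with $P_j=0$ if $m_j=0$. Hence $\Psi_{2^j}(g)\to0$ outside the Borel set $Z$ of those $g\in a\DD$ for which $P_j(g)>\ln R_j$ infinitely often.

Suppose that $Z$ has positive dimension. By Frostman's lemma \cite[Theorem 8.8]{Ma95}, there are $\alpha>0$ and a probability measure $\sigma$ on $Z$ giving mass $\cO(\rho^{2\alpha})$ to every disc of radius $\rho$. By Jensen's inequality,
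\[
\int e^{\alpha P_j}d\sigma\leq\sup_{t\in2a\DD}\int\Big(\frac{3a}{|g-t|}\Big)^\alpha d\sigma(g)\leq C .
\]
Thus $\sigma(\{P_j>\ln R_j\})\leq CR_j^{-\alpha}$, which is summable. The Borel--Cantelli lemma gives $\sigma(Z)=0$, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{t:ray} and \ref{t:all}}\label{s:p2}

From now on $K=ge^{-ikL}A$, where $A$ satisfies \eqref{e:A}. We take $|k|$ so large that $\|B\|\leq1$.

\subsection{Lower bound for the determinant}

\begin{lemma}\label{l:low}
Let $A$ be coercive on $\Sigma$, and let $\omega$ be as in Definition \ref{d:coer}. Then
\[
\ln|F(k,g)|\geq\Phi(\ln\tau)-o(\Phi(|k|)),\qquad|k|\to+\infty,
\]
uniformly for the $(k,g)\in\D$ such that $k\in\Sigma$ and $ge^{-ikL}=i\omega\tau$ with $\tau>0$.
\end{lemma}

\begin{proof}
Put $M=(I+\tau Q)^{-1/2}$ and $P=\tau QM^2=I-M^2$, so that $0\leq P\leq I$ and $\tr P=\Phi'(\ln\tau)$. The operator $Z=M(I-i\omega\tau A)M$ satisfies
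\begin{equation}\label{e:Z}
\det Z=e^{-\Phi(\ln\tau)}F(k,g),\qquad Z=I-P^{1/2}(I+i\omega B)P^{1/2}.
\end{equation}
Fix a small $\eps>0$ and let $\eta=e^{-\eps|k|}$. For $|k|$ large we have $\tau\leq e^{2L|k|}$, and hence $\tau e^{-|k|/\eps}\leq\eta/32$. Since $S$ commutes with $M$,
\[
iSZ=iSM^2+\tau M(\omega SA)M,
\]
and the first term is skew-adjoint. So \eqref{e:coer} yields $\re(iSZ)\geq\eta P-\eta/32$.

Let $\|f\|=1$. From \eqref{e:Z} and the last inequality, we get
\[
1\leq\|Zf\|+2\|P^{1/2}f\|,\qquad\eta\|P^{1/2}f\|^2\leq\|Zf\|+\eta/32 .
\]
If $\|Zf\|\leq1/2$, the first estimate gives $\|P^{1/2}f\|\geq1/4$, and the second then gives $\|Zf\|\geq\eta/32$. As $Z-I$ is compact, $Z$ is invertible with $\|Z^{-1}\|\leq32/\eta$. Moreover, $\|Z-I\|_1\leq2\tr P$. By Lemma \ref{l:det} $ii)$ and \eqref{e:Phi'},
\[
\ln|\det Z|\geq-4(\eps|k|+\ln32)\,\Phi'(2L|k|)\geq-C\eps\,\Phi(|k|)
\]
for $|k|$ large, with $C$ independent of $\eps$.
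\end{proof}

\subsection{From one ray to the half-plane}

\begin{proposition}\label{p:key}
If $A$ is coercive on a ray, then $u_r(\zeta,g)\to u_\infty(\zeta)$ in $L^1_{\rm loc}(\C_+\times\C)$.
\end{proposition}

\begin{proof}
The functions $u_r$ are plurisubharmonic, satisfy \eqref{e:up}, and vanish for $g=0$. By Proposition \ref{p:ho}, it suffices to identify the limit $u$ of a convergent sequence $u_{r_j}$, $r_j\to+\infty$. This limit is plurisubharmonic on $\C_+\times\C$, and $u(\zeta,g)\leq u_\infty(\zeta)$. A subharmonic function on $\C$ which is bounded from above is constant, so $u=u(\zeta)$ does not depend on $g$. By \eqref{e:hartogs},
\begin{equation}\label{e:sup}
\limsup_{j\to\infty}\,\sup_{|g|\leq1}u_{r_j}(\zeta,g)\leq u(\zeta),\qquad\zeta\in\C_+ .
\end{equation}

Fix $a>0$. On the half-plane $\im\zeta>a$, consider
\[
g_r(\zeta)=i\omega\,e^{Lr(a+i\zeta)},\qquad w_r(\zeta)=u_r(\zeta,g_r(\zeta)).
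\]
We have $|g_r|<1$, so that $w_r$ is well defined and subharmonic for $r$ large. At the point $(k,g)=(r\zeta,g_r(\zeta))$, the factor $ge^{-ikL}=i\omega e^{Lra}$ does not depend on $\zeta$. Hence Lemma \ref{l:det} $i)$ gives
\[
w_r(\zeta)\leq\Phi(Lra)/\Phi(Lr)=a^{\gamma+1}+o(1)
\]
on the whole half-plane. On the other hand, if $\zeta_0$ is a point of the ray with $\im\zeta_0>a$, Lemma \ref{l:low} shows that $w_r(\zeta_0)\to a^{\gamma+1}$. By Corollary \ref{c:max}, $w_r\to a^{\gamma+1}$ in $L^1_{\rm loc}(\{\im\zeta>a\})$.

A subsequence of $(w_{r_j})$ converges almost everywhere, and \eqref{e:sup} gives $u(\zeta)\geq a^{\gamma+1}$ for almost every $\zeta$ with $\im\zeta>a$. Letting $a$ run through the positive rationals, we obtain $u=u_\infty$ almost everywhere.
\end{proof}

Proposition \ref{p:key} implies $\int_\DD\Psi_r(g)\,d^2g\to0$, and hence \eqref{e:hyp} with $a_0=1$. Theorem \ref{t:ray} now follows from Proposition \ref{p:exc}.

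\subsection{Fixed coupling constant}

\begin{proof}[Proof of Theorem \ref{t:all}]
Assume that $A$ is coercive on $\Sigma_\zeta$. For each $r$, choose $x_r\in[-\pi/L,\pi/L]$ such that $ge^{-iL(r\zeta+x_r)}\in i\omega\R_+$. Lemma \ref{l:low} gives $u_r(\zeta+x_r/r,g)\geq u_\infty(\zeta)-o(1)$. By Proposition \ref{p:ho}, each limit $u$ in Lemma \ref{l:lim} satisfies $u(\zeta)=u_\infty(\zeta)$. This proves $ii)$.

Under the assumption of $i)$, all these limits lie in $\mathcal U_0=\{u\in\mathcal U;\ u(i/2)=u_\infty(i/2)\}$. This set depends only on $\gamma$, and it is compact in $L^1_{\rm loc}(\C)$ by Proposition \ref{p:ho}. No $u\in\mathcal U_0$ is harmonic in the open unit disc, since $u$ vanishes on the lower half of the disc but not at $i/2$. So the lower semicontinuous function $u\mapsto\Delta u(\{|\zeta|<1\})$ has a positive minimum on $\mathcal U_0$. Together with Lemma \ref{l:lim} and \eqref{e:W}, this proves $i)$.

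For $iii)$, let $d=\dim\cH_m$ and write $F=\prod F_m$, where $F_m$ is the determinant on $\cH_m$. For $|k|$ large, the norm of $K$ on $\cH_m$ is at most $e^{L\im k-s_m}$. Thus
\begin{equation}\label{e:sum}
\Phi(L\im k)-\ln|F(k,g)|=\sum_m\Big(d\ln\big(1+e^{L\im k-s_m}\big)-\ln|F_m(k,g)|\Big)
\end{equation}
is a sum of non-negative terms. Consider a sequence of pairs $(m,r)$ with $r\to+\infty$ and $s_m/(Lr)\to a\in[0,+\infty[$, and put $f(\zeta)=(Lr)^{-1}\ln|F_m(r\zeta,g)|$. For $\im\zeta<a$ we have $f\to0$. For $\im\zeta>a$ we have $f\leq d(\im\zeta-a)+o(1)$. Equality holds on the ray, because by \eqref{e:coer} all the singular values of $A$ on $\cH_m$ are there at least $e^{-s_m-o(r)}$. By Corollary \ref{c:max} and Proposition \ref{p:ho}, $f\to d\max(\im\zeta-a,0)$ in $L^1_{\rm loc}(\C_+)$.

Now let $Y\subset\C_+$ be compact, $a_1>\max_Y\im\zeta$, and $k=r\zeta$. We have just shown that the $\cO(n(r))$ terms of \eqref{e:sum} with $s_m\leq a_1Lr$ are $o(r)$ in $L^1(Y)$, uniformly in $m$. Each of the other terms is $\cO(e^{a_1Lr-s_m})$ on $Y$, so their sum is $\cO(\Phi'(a_1Lr))$. By \eqref{e:Phi} and \eqref{e:Phi'}, the function \eqref{e:sum} is $o(\Phi(Lr))$ in $L^1(Y)$. Hence $g$ is regular.
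\end{proof}

\section{Application to magnetic resonances at high energy}\label{s:mag}

\subsection{Setting and results}

Write $X=(x_1,x_2)$, and let $p_q$ be the orthogonal projection onto $\ker(H_\perp-2bq)$. Its kernel is
\begin{equation}\label{e:ker}
\frac b{2\pi}\,\mathsf L_q\Big(\frac b2|X-X'|^2\Big)\exp\Big(-\frac b4\big(|X-X'|^2+2i(x_1x_2'-x_1'x_2)\big)\Big),
\end{equation}
where $\mathsf L_q$ is the Laguerre polynomial. We parametrize $\C\setminus[0,+\infty[$ by $z=k^2$, $k\in\C_+$, and put $y=\im k$ and $k_q=\sqrt{k^2-2bq}\in\C_+$. Let $\rho(k)$ be the operator in $x_3$ with kernel $\frac i{2k}e^{ik|x_3-x_3'|}$. The continuation of the free resolvent to the sheet labelled by a finite set $\Lambda\subset\N$ is
\[
R_\Lambda(k)=\sum_{q\notin\Lambda}p_q\otimes\rho(k_q)+\sum_{q\in\Lambda}p_q\otimes\rho(-k_q).
\]
The physical sheet corresponds to $\Lambda=\emptyset$.

Let $V:\R^3\to\C$ be bounded and measurable, compactly supported in $x_3$, and uniformly $\cO(|X|^{-m})$ for some $m>0$. Write $V=J|V|$ with $|J|=1$. The resonances of $H_0+V$ on the sheet $\Lambda$ are the numbers $k^2$ such that $k$ is a characteristic value of
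\[
I+T_\Lambda(k),\qquad T_\Lambda(k)=J|V|^{1/2}R_\Lambda(k)|V|^{1/2}.
\]
For real $V$, these are the poles of the continued resolvent, with the same multiplicities (see \cite[Proposition 3]{BBR07} and \cite[Section 6]{BBR14}). For complex $V$, we take this as the definition. Let $\res_\Lambda(V)$ be the family of those resonances $z$ on the sheet $\Lambda$ which satisfy
\begin{equation}\label{e:reg}
\dist(z,[0,+\infty[)\geq\|V\|_\infty+1,
\end{equation}
and let $N_\Lambda(E;V)$ be the number of them with $|z|\leq E$.

Let $V\neq0$. After a translation, the thinnest slab outside which $V=0$ almost everywhere is $\{|x_3|\leq\ell\}$, and we put $L=2\ell$. We use one of the following two assumptions on the transversal decay.

\smallskip
(V1) The support of $V$ is compact. In this case, $U$ denotes the characteristic function of a disc containing its projection on $\R^2$, and we put $\nu(s)=s/\ln s$ and $\gamma=1$.

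\smallskip
(V2) We have $|V(X,x_3)|\leq U(X)$, where $U$ is bounded and, for some $\beta,\mu>0$,
\[
\ln U(X)=-\mu|X|^{2\beta}(1+o(1)),\qquad|X|\to+\infty .
\]
Moreover, each neighborhood of $\ell$ and each neighborhood of $-\ell$ contains a set of positive measure on which $\ln|V(X,x_3)|$ has the same asymptotics, uniformly in $x_3$. In this case, we put $\gamma=\max(1,1/\beta)$ and
\[
\nu(s)=\frac b2\Big(\frac s\mu\Big)^{1/\beta}\ \ (\beta<1),\qquad\nu(s)=\frac s{\ln(1+2\mu/b)}\ \ (\beta=1),\qquad\nu(s)=\frac\beta{\beta-1}\,\frac s{\ln s}\ \ (\beta>1).
\]

In both cases, Raikov and Warzel \cite{RW02} proved that, for every $q$,
\begin{equation}\label{e:RW}
\#\{\text{eigenvalues of }p_qUp_q\text{ in }[e^{-s},+\infty[\}=\nu(s)(1+o(1)),\qquad s\to+\infty .
\end{equation}
The sign condition concerns only the two ends of the support.

\smallskip
(V3) There exist $\alpha_\pm\in\R$ and $c,\delta>0$ such that $\re(e^{-i\alpha_\pm}V)\geq c|V|$ for $\pm x_3\geq\ell-\delta$.

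\smallskip
For real $V$, this means that $V$ does not change sign near either end. The two signs may differ.

\begin{theorem}\label{t:mag}
Let $V$ satisfy {\rm(V3)} and either {\rm(V1)} or {\rm(V2)}. There is a set $\cE\subset\C$ of Hausdorff dimension zero with the following property. For $g\notin\cE$, for every finite $\Lambda\neq\emptyset$, and for every bounded $\Omega\subset\C_+$ whose boundary has zero area,
\[
\#\{k\in r\Omega;\ k^2\in\res_\Lambda(gV)\}=\frac{|\Lambda|}\pi\,Lr\,\nu(Lr)\Big(\int_\Omega\gamma(\im\zeta)^{\gamma-1}d^2\zeta+o(1)\Big),\qquad r\to+\infty .
\]
Under {\rm(V1)}, the right-hand side is $\frac{|\Lambda|L^2r^2}{\pi\ln r}(\operatorname{area}(\Omega)+o(1))$. In particular, \eqref{e:main} holds.
\end{theorem}

\begin{remark}
Under {\rm(V1)} and for $g\notin\cE$, the resonances on any one non-physical sheet determine $L$. For a Gaussian transversal decay ($\beta=1$), the field strength appears in the main term:
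\[
N_\Lambda(E;gV)\sim\frac{|\Lambda|L^2E}{2\ln(1+2\mu/b)} .
\]
\end{remark}

The next theorem has no exceptional set. Its assumptions are unchanged when $V$ is replaced by $gV$, $g\neq0$, if the real functions $W_\pm$ below are allowed a constant complex factor, which does not affect the proof.

\begin{theorem}\label{t:magall}
Let $V$ satisfy {\rm(V1)} and {\rm(V3)}, and let $q\in\N$.

$i)$ There is an absolute constant $c_0>0$ such that $N_{\{q\}}(E;V)\geq c_0L^2E/\ln E$ for $E$ large.

$ii)$ The conclusion of Theorem \ref{t:mag} holds for $\Lambda=\{q\}$ and $g=1$ if $V$ depends only on $|X|$ and $x_3$. It also holds if $V$ has flat ends, in the sense that
\begin{equation}\label{e:flat}
V(X,x_3)=(\ell\mp x_3)^{a_\pm}W_\pm(X)(1+o(1)),\qquad\pm x_3\nearrow\ell,
\end{equation}
uniformly in $X$, with $a_\pm\geq0$ and $W_\pm$ non-zero functions of definite sign.
\end{theorem}

Finally, we consider potentials without any sign condition.

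\begin{theorem}\label{t:maggen}
Let $V:\R^3\to\C$ be bounded, with compact support in a slab $\{|x_3|\leq L/2\}$.

$i)$ For every finite $\Lambda\ne\emptyset$, we have $N_\Lambda(E;V)\leq(e+o(1))|\Lambda|L^2E/\ln E$.

$ii)$ Let $W$ satisfy {\rm(V1)} and {\rm(V3)}, with $\{|x_3|\le L/2\}$ as its thinnest slab. For each $g$ outside a set of Hausdorff dimension zero, the potential $gW+tV$ satisfies the conclusion of Theorem \ref{t:mag} for all $t$ outside a set of Hausdorff dimension zero.
\end{theorem}

Taking for $W$ the characteristic function of a bounded open set $O$, with $g$ near $0$ and $t$ near $1$, we see that the potentials obeying the Weyl law are dense in $L^\infty(O;\R)$ and in $L^\infty(O;\C)$.

\subsection{Reduction to the abstract setting}

Fix $\Lambda\neq\emptyset$, and put
\[
\cK=\bigoplus_{q\in\Lambda}\operatorname{Ran}p_q,\qquad Q_0=\sum_{q\in\Lambda}p_qUp_q,\qquad\cH=\cK\oplus\cK,\qquad Q=Q_0\oplus Q_0 .
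\]
By \eqref{e:RW}, $Q\in\cS_1$ and $n(s)\sim2|\Lambda|\nu(s)$, so that \eqref{e:rv} holds. Since $k$ and $k_q$ lie in the same closed quadrant, $|k_q-k|\leq2bq/|k|$. Hence, for $q\in\Lambda$ and $|x_3|\leq\ell$,
\begin{equation}\label{e:eq}
e_q^\pm(x_3):=(k/k_q)^{1/2}e^{ik\ell\mp ik_qx_3}=e^{ik(\ell\mp x_3)}\big(1+\cO(|k|^{-1})\big),\qquad|k|\to+\infty .
\end{equation}
With $f=(f_+,f_-)\in\cH$ we associate the following functions on the slab $\{|x_3|\leq\ell\}$:
\[
\psi_\pm=\sum_{q\in\Lambda}e_q^\pm(x_3)\,p_qf_\pm(X),\qquad\widetilde\psi_\pm=\sum_{q\in\Lambda}\overline{e_q^\pm(x_3)}\,p_qf_\pm(X).
\]
We set $Gf=\psi_++\psi_-$, $\widetilde Gf=\widetilde\psi_++\widetilde\psi_-$ and $\sigma(f_+,f_-)=(f_-,f_+)$. For $|k|$ large, \eqref{e:eq} gives
\begin{equation}\label{e:psi}
\int_{\R^2}U\big(|\psi_\pm|^2+|\widetilde\psi_\pm|^2\big)\,dX\leq Ce^{-2y(\ell\mp x_3)}\langle Q_0f_\pm,f_\pm\rangle .
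\end{equation}

The following factorization is the one used on the line in \cite{Fr97} and on cylinders in \cite{Ch04}.

\begin{proposition}\label{p:red}
Let $V$ be supported in $\{|x_3|\leq\ell\}$, with $|V|\leq\lambda U$. In the region \eqref{e:reg}, the characteristic values of $I+T_\Lambda$ coincide, with multiplicities, with those of $I-K_V$, where
\[
K_V(k)=\frac{e^{-ikL}}{-2ik}\,\sigma\widetilde G^*\big(V-V(H_0+V-k^2)^{-1}V\big)G .
\]
For $|k|$ large, we have $K_V=e^{-ikL}Q^{1/2}BQ^{1/2}$ with
\begin{equation}\label{e:B}
\|B\|\leq C\lambda|k|^{-1}\big(1+\|V\|_\infty\|(H_0+V-k^2)^{-1}\|\big),
\end{equation}
where $C$ does not depend on $V$.
\end{proposition}

\begin{proof}
The operator $\rho(-k_q)-\rho(k_q)$ has kernel $(ik_q)^{-1}\cos(k_q(x_3-x_3'))$. On the slab, this means that
\[
R_\Lambda-R_\emptyset=\frac{e^{-ikL}}{2ik}\,G\sigma\widetilde G^* .
\]
Near the region \eqref{e:reg} we have $\|T_\emptyset\|<1$, and therefore
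\[
I+T_\Lambda=(I+T_\emptyset)\Big(I+\frac{e^{-ikL}}{2ik}(I+T_\emptyset)^{-1}J|V|^{1/2}G\,\sigma\widetilde G^*|V|^{1/2}\Big).
\]
The first factor is invertible. The operators $|V|^{1/2}G$ and $|V|^{1/2}\widetilde G$ are Hilbert--Schmidt, and
\[
|V|^{1/2}(I+T_\emptyset)^{-1}J|V|^{1/2}=V-V(H_0+V-k^2)^{-1}V .
\]
By cyclicity, the determinant of the second factor is $\det(I-K_V)$. The bound \eqref{e:B} follows from \eqref{e:psi}.
\end{proof}

By \eqref{e:B}, $\det(I-K_V)\to1$ as $|k|\to\infty$ in the region \eqref{e:reg} with $y$ bounded. So only finitely many elements of $\res_\Lambda(V)$ have $y$ below a given constant. Note also that $\dist(k^2,[0,+\infty[)\geq y^2$.

Let $V_0$ and $V_1$ be as in Proposition \ref{p:red}. If $y_0$ is large, then
\begin{equation}\label{e:res}
\|(H_0+V_0+gV_1-k^2)^{-1}\|\leq2y^{-2},\qquad(k,g)\in\D .
\end{equation}
Consequently $K(k,g)=K_{V_0+gV_1}(k)$ is admissible. (It is holomorphic in $\cS_1$, being weakly holomorphic and locally bounded in $\cS_1$.) Its counting function $\cN_g$ counts $\res_\Lambda(V_0+gV_1)$, up to a bounded error. For $V_0=0$ and $V_1=V$, it has the form \eqref{e:form}, \eqref{e:A}, with
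\begin{equation}\label{e:Amag}
A(k,g)=\frac1{-2ik}\,\sigma\widetilde G^*\big(V-gV(H_0+gV-k^2)^{-1}V\big)G .
\end{equation}

\subsection{Propagation of smallness}

The next lemma shows that an arbitrarily thin end of $V$ controls the whole operator $Q_0$, up to a subexponential loss. This is why the shape of $V$ does not appear in \eqref{e:main}.

\begin{lemma}\label{l:prop}
Assume {\rm(V1)} or {\rm(V2)}, and let $\eps>0$. There are sets $I_\pm\subset\pm[\ell-\eps,\ell]$ of positive measure such that, for $y$ large enough, $x_3\in I_\pm$ and $f\in\cK$,
\[
\langle Q_0f,f\rangle\leq e^{\eps y}\int_{\R^2}|V(X,x_3)||f(X)|^2dX+e^{-y/\eps}\|f\|^2 .
\]
\end{lemma}

\begin{proof}
Let $B\subset\R^2$ be a disc, and let $m,\eta>0$. We first claim that, for $y$ large,
\begin{equation}\label{e:loc}
\sum_{q\in\Lambda}\|p_qf\|^2_{L^2(B)}\leq e^{\eta y}\|f\|^2_{L^2(O)}+e^{-y/\eta}\|f\|^2
\end{equation}
for all $f\in\cK$ and all measurable sets $O\subset B$ with $|O|\geq m$.

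The kernel \eqref{e:ker} extends to an entire function of $X\in\C^2$, whose $L^2$ norm in $X'$ is locally bounded. Thus $f$ is entire, and it is $\cO(\|f\|)$ on each bounded subset of $\C^2$. Let $f_N$ be its Taylor polynomial of degree $N$ at the center of $B$, and put $l=2|\Lambda|$. By Cauchy's estimates, for every $M$,
\[
\|f-f_N\|_{C^l(B)}\leq C_Me^{-MN}\|f\| .
\]
For a polynomial $p$ of degree at most $N$ and a measurable set $O'\subset B$, the Remez inequality of \cite{BG73} gives $\sup_B|p|\leq(8|B|/|O'|)^N\sup_{O'}|p|$. We apply it with $O'=\{X\in O;\ |p(X)|^2\leq\frac2m\|p\|^2_{L^2(O)}\}$, which has measure at least $m/2$. Together with Markov's inequality $\sup_B|\nabla p|\leq CN^2\sup_B|p|$, this yields $\|p\|_{C^l(B)}\leq e^{C_1N}\|p\|_{L^2(O)}$ for $N\geq1$, where $C_1>0$ depends only on $B$, $m$ and $l$. Hence
\[
\|f\|_{C^l(B)}\leq e^{C_1N}\|f\|_{L^2(O)}+C_M'e^{(C_1-M)N}\|f\| .
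\]
On $\cK$, the projection $p_q$ coincides with the differential operator $\prod_{j\in\Lambda\setminus\{q\}}\frac{H_\perp-2bj}{2b(q-j)}$. So the left-hand side of \eqref{e:loc} is $\cO(\|f\|^2_{C^l(B)})$. Taking $N=\lfloor\eta y/(4C_1)\rfloor$ and $M$ large, we obtain \eqref{e:loc}. The magnetic translations commute with the $p_q$ and translate $|f|$, so the threshold for $y$ does not depend on the center of $B$.

Assume (V1). By the minimality of $\ell$ and Fubini's theorem, there are $m>0$ and sets $I_\pm\subset\pm[\ell-\eps,\ell]$ of positive measure such that, for $x_3\in I_\pm$, the set $O=\{X;\ |V(X,x_3)|\geq m\}$ has measure at least $m$. The lemma follows from \eqref{e:loc} with $\eta=\eps/2$ and $B$ the support of $U$.

Assume (V2), and let $I_\pm\subset\pm[\ell-\eps,\ell]$ be given by this assumption. Fix $R_0$ such that $|V|\geq e^{-2\mu|X|^{2\beta}}$ for $|X|\geq R_0$ and $x_3\in I_\pm$. Define $R$ by $\mu R^{2\beta}=2y/\eps$. We split $\langle Q_0f,f\rangle=\sum_q\int U|p_qf|^2$ into three parts.

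The region $|X|\geq R$ contributes at most $e^{-3y/(2\eps)}\|f\|^2$. For the disc $B=\{|X|\leq R_0+2\}$, we use \eqref{e:loc} with $O=B\cap\{|X|\geq R_0\}$, a set on which $|V(\cdot,x_3)|$ is bounded from below. The remaining annulus is covered by $\cO(R^2)$ unit discs $B$ contained in $\{R_0\leq|X|\leq R+2\}$. Uniformly for these discs, $\sup_BU\leq e^{o(y)}\inf_{B\times I_\pm}|V|$, and we use \eqref{e:loc} with $O=B$. Since $R$ is a constant times a power of $y$, the sum of these estimates with $\eta=\eps/2$ gives the result.
\end{proof}

\subsection{Coercivity and end of the proofs}

\begin{lemma}\label{l:coer}
Assume {\rm(V1)} or {\rm(V2)}. Suppose either that $\Sigma=i\R_+$, or that $\Sigma=\Sigma_\zeta$ and $|\Lambda|=1$. Suppose that there exist $\theta_\pm\in\R$, $c>0$ and $0<\delta\leq\ell$ such that
\begin{equation}\label{e:crit}
\re\Big(e^{-i\theta_\pm}\frac{|k|}{-ik}\int_{\pm x_3\geq\ell-\delta}V\psi_\pm\overline{\widetilde\psi_\pm}\,dx\Big)\geq c\int_{\pm x_3\geq\ell-\delta}|V||\psi_\pm|^2dx
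\end{equation}
for all $f\in\cH$ and all large $k\in\Sigma$. Then the function \eqref{e:Amag} is coercive on $\Sigma$.
\end{lemma}

\begin{proof}
In both cases, $|\widetilde\psi_\pm|=|\psi_\pm|$ pointwise, and $y$ is comparable to $|k|$. Put $\omega=e^{-i(\theta_++\theta_-)/2}$ and define $S$ by $\omega S=\operatorname{diag}(e^{-i\theta_+},e^{-i\theta_-})\,\sigma$. Then $S=S^*=S^{-1}$ commutes with $Q$, and
\[
2|k|\langle\omega SAf,f\rangle=\frac{|k|}{-ik}\sum_\pm e^{-i\theta_\pm}\big\langle\big(V-gV(H_0+gV-k^2)^{-1}V\big)(\psi_++\psi_-),\widetilde\psi_\pm\big\rangle .
\]
Set $\mathcal M=\sum_\pm\int|V||\psi_\pm|^2dx$. By \eqref{e:res} and $|g|<y$, the terms containing the resolvent are $\cO(\mathcal M/y)$. By \eqref{e:psi}, the cross terms $\langle V\psi_\mp,\widetilde\psi_\pm\rangle$ are $\cO(e^{-Ly})\langle Qf,f\rangle$, and the integral of $|V||\psi_\pm|^2$ over $\{\pm x_3<\ell-\delta\}$ is $\cO(e^{-2\delta y})\langle Qf,f\rangle$. Thus \eqref{e:crit} gives, for $y$ large,
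\begin{equation}\label{e:c1}
2|k|\re\langle\omega SAf,f\rangle\geq\frac c2\mathcal M-Ce^{-2\delta y}\langle Qf,f\rangle .
\end{equation}
Let $0<\eps<\delta/2$. For $x_3\in I_\pm$, we apply Lemma \ref{l:prop} to $e^{-ik(\ell\mp x_3)}\psi_\pm(\cdot,x_3)\in\cK$. By \eqref{e:eq}, the components of this function are the $p_qf_\pm$ multiplied by scalars $1+\cO(|k|^{-1})$. Averaging over $I_\pm$, we find
\begin{equation}\label{e:c2}
\langle Qf,f\rangle\leq C_\eps e^{3\eps y}\mathcal M+Ce^{-y/\eps}\|f\|^2 .
\end{equation}
Since $3\eps<2\delta$, \eqref{e:c1} and \eqref{e:c2} imply $2|k|\re(\omega SA)\geq c_\eps e^{-3\eps y}Q-e^{-y/\eps}I$ for $y$ large, with $c_\eps>0$. As $\eps$ is arbitrarily small, \eqref{e:coer} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mag}]
For $k\in i\R_+$, the functions $e_q^\pm$ are positive. Hence $\widetilde\psi_\pm=\psi_\pm$, and \eqref{e:crit} follows from (V3) with $\theta_\pm=\alpha_\pm$. So $A$ is coercive on $i\R_+$, and Theorem \ref{t:ray} applies. Since $n(s)\sim2|\Lambda|\nu(s)$, formula \eqref{e:weyl} is the announced one. We take for $\cE$ the union of the sets of non-regular values over the countably many $\Lambda$. Finally, \eqref{e:main} corresponds to $\Omega=\DD\cap\C_+$ and $r=\sqrt E$.
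\end{proof}

\begin{proof}[Proof of Theorem \ref{t:magall}]
For $\Lambda=\{q\}$, we have $\psi_\pm\overline{\widetilde\psi_\pm}=(e_q^\pm)^2|f_\pm|^2$. If $k\in\Sigma_i$ and $\ell-\delta\leq\pm x_3\leq\ell$, the argument of $(e_q^\pm)^2/(-ik)$ is at most $2\pi\delta/L+\cO(1/y)$ in modulus. For $\delta$ small, (V3) therefore implies \eqref{e:crit} on $\Sigma_i$, and $i)$ follows from Theorem \ref{t:all} $i)$.

If $V$ is axisymmetric, we choose $U$ radial. Then $A$ and $Q$ commute with the rotations of $\R^2$. The space $\operatorname{Ran}p_q$ has an orthonormal basis $(\varphi_m)$ of eigenfunctions of the angular momentum, with distinct eigenvalues. Theorem \ref{t:all} $iii)$ applies with $\cH_m=\C\varphi_m\oplus\C\varphi_m$.

Assume now \eqref{e:flat}, fix $\zeta\in\C_+$ and a small $\delta$, and let $k\to\infty$ in $\Sigma_\zeta$. The change of variable $t=|k|(\ell\mp x_3)$ and dominated convergence give, uniformly in $X$,
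\[
\int_{\pm x_3\geq\ell-\delta}V\,(e_q^\pm)^2dx_3=\frac{\Gamma(a_\pm+1)}{(-2ik)^{a_\pm+1}}\,W_\pm(X)(1+o(1)),
\]
whereas the corresponding integral of $|V||e_q^\pm|^2$ is at most $C|k|^{-a_\pm-1}|W_\pm(X)|$. So \eqref{e:crit} holds on $\Sigma_\zeta$, with $\theta_\pm$ the constant argument of $(-i\zeta)^{-a_\pm-2}W_\pm$. We conclude by Theorem \ref{t:all} $ii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:maggen}]
Part $i)$ is Theorem \ref{t:adm} $i)$ for the admissible function $K_{gV}$, at $g=1$. For $ii)$, let $g$ be outside the set $\cE$ constructed above for $W$. The function $\det(I-K_{gW})$ and the equivalent \eqref{e:Phi} of $\Phi$ do not depend on the disc defining $U$. We may thus assume that this disc contains the projections of both supports. Then $(k,t)\mapsto K_{gW+tV}(k)$ is admissible, and $t=0$ is regular. It remains to apply Theorem \ref{t:adm} $ii)$ and $iii)$ for each $\Lambda$.
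\end{proof}

\section{Necessity of the assumptions on the potential}\label{s:nec}

Without the sign condition there may be no resonances at all. With a slow transversal decay, their number may grow faster than any power of $E$.

\begin{proposition}
$i)$ Let $V=(x_1+ix_2)\,v(|X|,x_3)$, with $v$ bounded and compactly supported. Then $H_0+gV$ has no resonance on any sheet, for any $g\in\C$.

$ii)$ Let $V=U(X)\mathbf 1_{[-\ell,\ell]}(x_3)$ with $U=(1+|X|^2)^{-m/2}$, $m>0$. Then, for every $q$,
\[
\liminf_{E\to+\infty}E^{-1/2}\ln N_{\{q\}}(E;V)\geq2L/m .
\]
\end{proposition}

\begin{proof}
$i)$ We follow Christiansen \cite{Ch04}, \cite{Ch06}. The rotations around the $x_3$-axis commute with $R_\Lambda(k)$ and $|V|$, and they multiply $V$ by an arbitrary number $e^{it}$. So the compact operator $T_\Lambda(k)$ is unitarily equivalent to $e^{it}T_\Lambda(k)$ for all real $t$, and its spectrum is $\{0\}$.

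$ii)$ We count the resonances with $k=iy$, in the manner of Lax and Phillips \cite{LP69}. Let $y\geq2$ and $\kappa=\sqrt{y^2+2bq}$. The operator
\[
T_{\{q\}}(iy)=T_\emptyset(iy)-\kappa^{-1}(U^{1/2}p_qU^{1/2})\otimes C_\kappa
\]
is compact and selfadjoint. Here $\|T_\emptyset(iy)\|\leq1/4$, and $C_\kappa$ is the operator on $L^2([-\ell,\ell])$ with kernel $\cosh(\kappa(x_3-x_3'))$. The function $\cosh(\kappa x_3)$ is an eigenfunction of $C_\kappa$, with eigenvalue larger than $\sinh(\kappa L)/(2\kappa)$. By the min-max principle, $T_{\{q\}}(iy)$ has at least as many eigenvalues below $-1$ as $p_qUp_q$ has above $4\kappa^2/\sinh(\kappa L)$.

By \cite{Ra90}, the number of eigenvalues of $p_qUp_q$ above $s$ is equivalent to $\frac b2s^{-2/m}$ as $s\searrow0$. So $T_{\{q\}}(i\sqrt E)$ has at least $\exp((2L/m-o(1))\sqrt E)$ eigenvalues below $-1$, while $T_{\{q\}}(2i)$ has a fixed finite number. The ordered eigenvalues are continuous in $y$. Each of the additional ones therefore equals $-1$ for some $y\in[2,\sqrt E]$, and contributes a resonance.
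\end{proof}

The first example also shows that the exceptional values of $t$ in Theorem \ref{t:maggen} $ii)$ can occur, and hence so can those of Theorem \ref{t:adm} $iii)$. Indeed, if $V_0$ is a potential without resonances supported in the slab of $W$, then $t=1$ is exceptional for $V=V_0-gW$.

\begin{thebibliography}{99}

\bibitem{Az09} V. Azarin, \emph{Growth theory of subharmonic functions}, Birkh\"auser, 2009.

\bibitem{BGT87} N. H. Bingham, C. M. Goldie, J. L. Teugels, \emph{Regular variation}, Cambridge University Press, 1987.

\bibitem{BBR07} J.-F. Bony, V. Bruneau, G. Raikov, \emph{Resonances and spectral shift function near the Landau levels}, Ann. Inst. Fourier \textbf{57} (2007), 629--671.

\bibitem{BBR14} J.-F. Bony, V. Bruneau, G. Raikov, \emph{Counting function of characteristic values and magnetic resonances}, Comm. Partial Differential Equations \textbf{39} (2014), 274--305; arXiv:1109.3985.

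\bibitem{BG73} Yu. A. Brudnyi, M. I. Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Math. USSR Izv. \textbf{7} (1973), 345--356.

\bibitem{BS16} V. Bruneau, D. Sambou, \emph{Counting function of magnetic resonances for exterior problems}, Ann. Henri Poincar\'e \textbf{17} (2016), 3443--3471.

\bibitem{Ch04} T. Christiansen, \emph{Asymptotics for a resonance-counting function for potential scattering on cylinders}, J. Funct. Anal. \textbf{216} (2004), 172--190.

\bibitem{Ch05} T. Christiansen, \emph{Several complex variables and the distribution of resonances in potential scattering}, Comm. Math. Phys. \textbf{259} (2005), 711--728.

\bibitem{Ch06} T. Christiansen, \emph{Schr\"odinger operators with complex-valued potentials and no resonances}, Duke Math. J. \textbf{133} (2006), 313--323.

\bibitem{CH05} T. Christiansen, P. D. Hislop, \emph{The resonance counting function for Schr\"odinger operators with generic potentials}, Math. Res. Lett. \textbf{12} (2005), 821--826.

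\bibitem{Cu26} T. Cunningham, \emph{Schr\"odinger operators with generic potentials achieve maximal resonance density}, arXiv:2606.09358.

\bibitem{DN20} T.-C. Dinh, V.-A. Nguyen, \emph{Distribution of scattering resonances for generic Schr\"odinger operators}, arXiv:1709.06375.

\bibitem{DV14} T.-C. Dinh, D.-V. Vu, \emph{Asymptotic number of scattering resonances for generic Schr\"odinger operators}, Comm. Math. Phys. \textbf{326} (2014), 185--208.

\bibitem{Fr97} R. Froese, \emph{Asymptotic distribution of resonances in one dimension}, J. Differential Equations \textbf{137} (1997), 251--272.

\bibitem{GS71} I. Gohberg, E. I. Sigal, \emph{An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e}, Math. USSR Sb. \textbf{13} (1971), 603--625.

\bibitem{Ho90} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

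\bibitem{LP69} P. D. Lax, R. S. Phillips, \emph{Decaying modes for the wave equation in the exterior of an obstacle}, Comm. Pure Appl. Math. \textbf{22} (1969), 737--787.

\bibitem{Ma95} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{Ra90} G. Raikov, \emph{Eigenvalue asymptotics for the Schr\"odinger operator with homogeneous magnetic potential and decreasing electric potential. I}, Comm. Partial Differential Equations \textbf{15} (1990), 407--434.

\bibitem{RW02} G. Raikov, S. Warzel, \emph{Quasi-classical versus non-classical spectral asymptotics for magnetic Schr\"odinger operators with decreasing electric potentials}, Rev. Math. Phys. \textbf{14} (2002), 1051--1072.

\bibitem{Sa13} D. Sambou, \emph{R\'esonances pr\`es de seuils d'op\'erateurs magn\'etiques de Pauli et de Dirac}, Canad. J. Math. \textbf{65} (2013), 1095--1124.

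\bibitem{Si05} B. Simon, \emph{Trace ideals and their applications}, 2nd ed., American Mathematical Society, 2005.

\bibitem{Sj14} J. Sj\"ostrand, \emph{Weyl law for semi-classical resonances with randomly perturbed potentials}, M\'em. Soc. Math. Fr. \textbf{136} (2014).

\bibitem{St06} P. Stefanov, \emph{Sharp upper bounds on the number of the scattering poles}, J. Funct. Anal. \textbf{231} (2006), 111--142.

\bibitem{Zw87} M. Zworski, \emph{Distribution of poles for scattering on the real line}, J. Funct. Anal. \textbf{73} (1987), 277--296.

\bibitem{Zw89a} M. Zworski, \emph{Sharp polynomial bounds on the number of scattering poles of radial potentials}, J. Funct. Anal. \textbf{82} (1989), 370--403.

\bibitem{Zw89b} M. Zworski, \emph{Sharp polynomial bounds on the number of scattering poles}, Duke Math. J. \textbf{59} (1989), 311--323.

\end{thebibliography}

\end{document}
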